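\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\rk}{rk}

\title[Sets of large $p$-density]{Sets of large $p$-density: a finiteness theorem and a converse to the Moreno--Moreno bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe, in large characteristic, the families of exponential sums whose valuations are bounded below. For any $\lambda>0$ and $n$, and in any number of variables, we show that the admissible sets of $n$ exponents with $p$-density at least $\lambda$ are exactly those following one of finitely many patterns in base $p$. The patterns depend neither on $p$ nor on the degree. We deduce a converse to the Moreno--Moreno bound, and a gap below every positive value of the $p$-density. In particular, for large $p$, the family of Artin--Schreier curves with a given set of coprime exponents is either supersingular or has generic first slope at most $\frac12-\delta$, where $\delta>0$ is an absolute constant.
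\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the reasons for which an exponential sum over a finite field is divisible by a large power of the characteristic $p$. Let $D\subset\N^r$ be finite, and let $f$ run over the polynomials with exponents in $D$ over all finite fields $\F_q$ of characteristic $p$. Building on \cite{msck}, Blache \cite{bl} showed that the least $q$-adic valuation of the sums $\sum_{x\in\F_q^r}\psi(f(x))$ is a combinatorial invariant, the $p$-density $\pi_p(D)$. For $r=1$ it is also the generic first slope of the curves $y^p-y=f(x)$.

\medskip

Two general lower bounds are known. The one of Adolphson and Sperber \cite{as} uses the Newton polyhedron. The one of Moreno and Moreno \cite{mm} uses the sums $\sigma_p$ of the base $p$ digits of the exponents, and stays positive for some sets of arbitrarily large degree. It can be combined with a substitution $x\mapsto x^m$: for $r=1$, if $\sigma_p(md)\le w$ for all $d\in D$, then $\pi_p(D)\ge 1/w$.

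\medskip

Much less is known in the other direction. First slopes have been computed for intervals of exponents and for exponents of special shape \cite{sz,bl2,mz}. The closest result to ours concerns the extreme case $r=1$, $\pi_p(D)=\frac12$, where the monodromy is finite. Katz and Tiep \cite{kt} listed these sets, using the classification of finite simple groups. Apart from sporadic cases with $p\le7$, they all come from the supersingular curves of van der Geer and van der Vlugt \cite{vv} through a substitution as above. This method does not apply to smaller slopes, for which the monodromy is infinite.

\medskip

Here we show that a finite list of this kind exists for every positive slope and in any number of variables. A \emph{pattern} is a matrix of Laurent polynomials with integer coefficients. The set $D=\{d_1,\dots,d_n\}$ \emph{follows} it if, when suitable powers of $p$ are substituted for the variables, the rows become independent vectors of the form $(m\cdot d_1,\dots,m\cdot d_n)$ with $m\in\Q^r$. For instance the sets $\{(p^{k_i}+1)/2\}_i$ follow the one row pattern $(1+x_1,\dots,1+x_n)$. Call $D$ \emph{admissible} if it generates $\Z^r$ and meets every coordinate axis; for $r=1$ this just means $\gcd D=1$.

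Fix $n$ and $\lambda>0$, and let $p$ be large in terms of these two numbers only. Our main result, Theorem \ref{main}, gives finitely many patterns such that an admissible set with $n$ elements satisfies $\pi_p(D)\ge\lambda$ \emph{if and only if} it follows one of them. The size of the exponents is unrestricted, and they may have any number of digits. There are three consequences.
\begin{itemize}
\item The Moreno--Moreno bound has a converse. If $\pi_p(D)\ge\lambda$, then there is a non zero $m\in\N^r$ such that the digit sums $\sigma_p(m\cdot d_i)$ are bounded in terms of $n$ and $\lambda$ (Theorem \ref{converse}).
\item The $p$-densities of these sets omit an interval $(\lambda-\delta,\lambda)$ independent of $p$ (Corollary \ref{gap}).
\item For Artin--Schreier curves, the gap below $\frac12$ is also independent of $n$ (Theorem \ref{curves}).
\end{itemize}
The proof uses a compactness argument. It makes neither the patterns nor the bound on $p$ explicit, and it does not classify the sets in small characteristic.

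\medskip

We express the $p$-density as a minimal average along the orbits of multiplication by $p$ on a real torus. The main step is an analogue of Kronecker's approximation theorem (Proposition \ref{kron}): in the absence of a short linear relation, these orbits approximate any sequence in the mean, with an error independent of its length. The geometric input is the bound for the covering radius of stable lattices which follows from \cite{rs} and \cite{kl}. The passage from closed subgroups to gaps is inspired by the work of Lawrence \cite{la} and Borisov \cite{bo} on tori of fixed dimension.

\medskip

Section 2 attaches a density to subspaces and to patterns. The approximation theorem occupies section 3, and the main results are proved in section 4. Section 5 is devoted to curves.

\section{$p$-density and patterns}

Let $D=\{d_1,\dots,d_n\}\subset\N^r\backslash\{0\}$ be contained in no coordinate hyperplane. Following \cite{bl}, let $E_D(\ell)$ be the set of $U=(u_i)\in\{0,\dots,p^\ell-1\}^n$ such that all coordinates of $\sum u_id_i$ are positive multiples of $p^\ell-1$. Set $\sigma_p(U)=\sum\sigma_p(u_i)$. Then
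$$\pi_p(D)=\min_{\ell\ge1}\ \min_{U\in E_D(\ell)}\frac{\sigma_p(U)}{(p-1)\ell}.$$

\subsection{The density of a subspace}

Let $\T=\R/\Z$. For $t\in\T$, denote by $\langle t\rangle$ its representative in $(0,1]$, and for $t\in\T^n$ set $h(t)=\sum_i\langle t_i\rangle$. The function $h$ is upper semicontinuous and at most $n$. Shifting digits gives the usual formula
\begin{equation}\label{digits}
\sum_{g=0}^{\ell-1}\Big\langle\frac{p^gu}{p^\ell-1}\Big\rangle=\frac{\sigma_p(u)}{p-1},\qquad 1\le u\le p^\ell-1.
\end{equation}

\begin{definition}
i/ Let $C\subset\R^n$ be a subspace defined over $\Q$. We set
$$S_L(c)=\sum_{g=0}^{L-1}h(p^gc),\qquad \varpi_p(C)=\lim_{L\to\infty}\frac1L\inf_{c\in C}S_L(c).$$

ii/ We set $C(D)=\{c\in\R^n,\ \sum c_id_i=0\}$.

iii/ The set $D$ is {\rm admissible} if it generates the group $\Z^r$ and has a point on each coordinate axis.
\end{definition}

The limit exists since the infima form a superadditive sequence.

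\begin{proposition}\label{real}
We have $\pi_p(D)\le\varpi_p(C(D))$, with equality when $D$ is admissible.
\end{proposition}

\begin{proof}
Write $C=C(D)$ and $\Lambda=C\cap\Z^n$. Remove from $C$ the hyperplanes $c_i\in\Z$, for the coordinates $c_i$ which do not vanish identically on $C$. What remains is a union of open convex chambers, finite in number modulo $\Lambda$. Thus there is $\rho>0$ such that each chamber contains a ball of $C$ of radius $\rho$.

By semicontinuity, we can choose $c$ such that $S_L(c)\le\inf S_L+1$ and $p^{L-1}c$ lies in a chamber. Suppose that $p^{L-1}c'$ lies in the same chamber. For $g<L$ the function $h(p^g\,\cdot)$ is affine on the segment $[c,c']$, and $|p^g(c_i-c_i')|\le p^{g-L+1}$. Hence $S_L(c')\le S_L(c)+2n$. There is an $L_0$, independent of $L$, such that we can take $c'\in(p^\ell-1)^{-1}\Lambda$ with $\ell=L+L_0$. The positive integers $u_i=(p^\ell-1)\langle c'_i\rangle$ form an element $U$ of $E_D(\ell)$, and (\ref{digits}) gives
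$$\frac{\sigma_p(U)}{p-1}=S_\ell(c')\le\inf S_L+1+2n+nL_0.$$
We get the inequality by dividing by $\ell$ and letting $L$ grow.

Now assume $D$ admissible, and let $U\in E_D(\ell)$. Since $D$ generates $\Z^r$, the vector $U/(p^\ell-1)$ is congruent modulo $\Z^n$ to some $c\in C$. The point $\sum u_id_i$ is interior to the cone spanned by $D$, so it equals $\sum a_id_i$ with real $a_i>0$. Then $c'=(a_i-u_i)_i$ lies in $C$, and $c'_i>0$ whenever $u_i=0$. As $\varepsilon\to0^+$, the contribution of these indices to $S_{b\ell}(c+\varepsilon c')$ tends to $0$. For the other indices we use semicontinuity and (\ref{digits}). We obtain $\inf S_{b\ell}\le b\,\sigma_p(U)/(p-1)$ for all $b\ge1$, whence $\varpi_p(C)\le\pi_p(D)$.
\end{proof}

\subsection{The density of a pattern}

Let $\Gamma=\Z^s$, and $\Z[\Gamma]=\Z[x_1^{\pm1},\dots,x_s^{\pm1}]$. A homomorphism $k:\Gamma\to\Z$ gives a substitution $x^\gamma\mapsto p^{k(\gamma)}$, which we write $f\mapsto f(p^k)$. For $\xi=\sum\xi_\gamma x^\gamma\in\Z[\Gamma]^n$, let $\|\xi\|_1$ be the sum of the absolute values of all its coefficients. The pairing $\sum_\gamma\xi_\gamma\cdot t_\gamma$ identifies $(\T^n)^\Gamma$ with the Pontryagin dual of $\Z[\Gamma]^n$.

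\begin{definition}
i/ A {\rm pattern} of width $n$ is a $j\times n$ matrix $\Xi$ of rank $j$ over $\Z[\Gamma]$, for some $j,s\ge0$.

ii/ A subspace $C$ {\rm follows} $\Xi$ in base $p$ if, for some $k$, the matrix $\Xi(p^k)$ has rank $j$ and annihilates $C$. The set $D$ follows $\Xi$ if $C(D)$ does.

iii/ Let $N(\Xi)$ be the set of $\xi\in\Z[\Gamma]^n$ in the span of the rows of $\Xi$ over the fraction field, and let $T(\Xi)\subset(\T^n)^\Gamma$ be its annihilator. For $F\subset\Gamma$ finite and non empty, we set
$$\kappa_F=\inf_{t\in T(\Xi)}\sum_{\gamma\in F}h(t_\gamma).$$
The {\rm density} of $\Xi$ is $\kappa(\Xi)=\sup_F\kappa_F/|F|$.
\end{definition}

Note that $\kappa(\Xi)$ involves no prime number.

\begin{lemma}\label{lower}
Assume that $C$ follows $\Xi$ in base $p$, by means of $k$.

i/ For any $\xi\in N(\Xi)$, the vector $\xi(p^k)$ is orthogonal to $C$.

ii/ We have $\varpi_p(C)\ge\kappa(\Xi)$.
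\end{lemma}

\begin{proof}
Choose a maximal minor $\Delta$ of $\Xi$ with $\Delta(p^k)\ne0$. By Cramer's rule, $\Delta\xi$ is a combination of the rows with coefficients in $\Z[\Gamma]$. This gives i/.

It follows that for $c\in C$ and $g\in\Z$, the family $(p^{g+k(\gamma)}c)_\gamma$ belongs to $T(\Xi)$. Thus $\sum_{\gamma\in F}h(p^{g+k(\gamma)}c)\ge\kappa_F$. Summing over $0\le g<L$, we get $|F|S_L(c)\ge L\kappa_F-O(1)$, uniformly in $c$ and $L$. This gives ii/.
\end{proof}

\begin{lemma}\label{positive}
If $\kappa(\Xi)>0$, then $N(\Xi)$ has a non zero element with non negative coefficients.
\end{lemma}

\begin{proof}
Suppose it has none. Let $N_F$ be the group of elements of $N(\Xi)$ supported in $F$. Its real span is a rational subspace of $(\R^n)^F$ which meets the closed positive orthant only at $0$. By separation, it is orthogonal to a vector $v$ with positive coordinates. By duality, the projection of $T(\Xi)$ to $(\T^n)^F$ is the annihilator of $N_F$, so it contains $\varepsilon v$ for all $\varepsilon>0$. Hence $\kappa_F=0$ for every $F$, a contradiction.
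\end{proof}

\section{An approximation theorem}

A \emph{relation} of $C$ in base $p$ is a vector $\xi\in\Z[x^{\pm1}]^n$ such that $\xi(p)$ is orthogonal to $C$. We give $\T^n$ its Euclidean distance. Our aim is the following result, whose point is the uniformity in $L$.

\begin{proposition}\label{kron}
For any $n\ge1$ and $\varepsilon>0$ there is a $K$ with the following property. Let $p>K$, and let $C\subset\R^n$ be a rational subspace having no relation $\xi\neq0$ in base $p$ with $\|\xi\|_1\le K$. Then for any $L$ and any $y_0,\dots,y_{L-1}\in\T^n$, there is $c\in C$ such that
$$\sum_{g=0}^{L-1}\operatorname{dist}(p^gc,y_g)^2\le\varepsilon^2L.$$
\end{proposition}

\subsection{Rational functions of bounded height}

Below, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are norms of the sequence of coefficients, and integrals are over the unit circle with its measure of mass one. Playing the integrality of Taylor coefficients against a bound on the circle is an idea that goes back to Pisot and Salem \cite{sa}.

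\begin{lemma}\label{pigeon}
For any $b\ge1$ there is a $K_1$ such that, if $u,v\in\R[z]$ satisfy $\|u\|_2^2+\|v\|_2^2\le b$, then there are $A,A'\in\Z[z^{\pm1}]$, not both zero, with
$$\|A\|_1,\ \|A'\|_1\le K_1,\qquad\|Au+A'v\|_\infty<1.$$
\end{lemma}

\begin{proof}
Set $\rho(g)=u_g^2+v_g^2$. For a finite set $\Phi\subset\Z$, set $a_g=\sum_{\phi\in\Phi}\rho(g-\phi)$. We have $a_g\le b$ and $\sum_ga_g\le b|\Phi|$. We first show that for any $\theta\in(0,1)$, there is a non empty $\Phi$, of cardinality bounded in terms of $b$ and $\theta$, such that
\begin{equation}\label{folner}
\#\{g,\ a_g>\theta\}\le\tfrac32|\Phi|.
\end{equation}
If $S\subset\Z$ has at most $e$ elements, the $R$-fold sumset of $S\cup\{0\}$ has at most $(R+1)^e$ elements. Hence one of these sumsets $\Phi$ satisfies $|\Phi+S|\le\frac54|\Phi|$ and $|\Phi|\le f(e)$, for a function $f$ of $e$ alone. Put $\eta_0=1$ and $\eta_{i+1}=\min\big(\eta_i,\ \theta/(2f(b/\eta_i))\big)$. For some $i\le8b/\theta$, the values of $\rho$ lying in $[\eta_{i+1},\eta_i)$ have sum at most $\theta/8$. Take the set $\Phi$ attached to $S=\{g,\ \rho(g)\ge\eta_i\}$ and $e=b/\eta_i$.

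The values $\rho\ge\eta_i$ contribute to $a_g$ only when $g\in\Phi+S$. The values $\rho<\eta_{i+1}$ contribute at most $\theta/2$. The other values contribute more than $\theta/2$ for at most $|\Phi|/4$ integers $g$. This proves (\ref{folner}).

Now let $A,A'$ be supported in $\Phi$, with independent coefficients uniformly distributed in $\{-H,\dots,H\}$. Let $X_g$ be the coefficient of $z^g$ in $Au+A'v$, and $Y_g=\lfloor X_g+\frac12\rfloor$. We have $\mathbb EX_g^2\le H^2a_g$ and $\mathbb EX_g^4\le3H^4a_g^2$. Since $|Y_g|\le\min(2|X_g|,16X_g^4)$, we get
$$\mathbb E|Y_g|\le\min\big(2H\sqrt b,\ 48H^4a_g^2\big).$$
An integer valued variable with $\mathbb E|Y|=\mu$ has entropy at most $\mu\log(1+1/\mu)+\log(1+2\mu)$, by comparison with the law proportional to $(\mu/(1+\mu))^{|y|}$. This bound is at most $1+\log(1+2\mu)$, and it is also $O(\mu^{3/4})$. Use the first estimate when $a_g>\theta$ and the second one otherwise. The entropy of the family $(Y_g)$ is then at most
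$$\tfrac32|\Phi|\big(1+\log(1+4H\sqrt b)\big)+O\big(H^3\sqrt\theta\,b\,|\Phi|\big),$$
with an absolute implied constant. Choose $H$ large in terms of $b$, and then $\theta$ small. The bound becomes less than $2|\Phi|\log(2H+1)$, which is the entropy of $(A,A')$. Thus two distinct pairs give the same family $(Y_g)$, and their difference is the pair we want.
\end{proof}

\begin{lemma}\label{height}
For any $B\ge1$ there is a $K_2$ such that, if $P,Q\in\Z[z]$ satisfy $Q\ne0$ and $\int\log(|P|^2+|Q|^2)\le2\log B$, then $P/Q$ is a quotient of two elements of $\Z[z^{\pm1}]$ with $\|\cdot\|_1\le K_2$.
\end{lemma}

\begin{proof}
Set $W=|P|^2+|Q|^2$. By Szeg\H o's theorem \cite[Chapter 3]{gs}, the infimum of $\int|w|^2W$ over the polynomials with $w(0)=1$ is $\exp\int\log W$. Thus there is such a $w$ with $\|Pw\|_2^2+\|Qw\|_2^2\le2B^2$. Taking real parts of its coefficients, we may assume $w\in\R[z]$. Apply Lemma \ref{pigeon} to $u=Pw$ and $v=Qw$. If $AP+A'Q$ were not zero, the lowest coefficient of $(AP+A'Q)w$ would be a non zero integer. Hence $AP+A'Q=0$, and $A\ne0$ since $Q\ne0$.
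\end{proof}

\subsection{Lattices of relations}

A Euclidean lattice is \emph{stable} if it has determinant $1$ and all its sublattices have determinant at least $1$. Regev and Stephens-Davidowitz \cite[Theorem 6.7]{rs} showed that the slicing conjecture implies the following statement, and Klartag and Lehec \cite[Theorem 1.2]{kl} proved that conjecture.

\medskip

{\it There is an absolute constant $C_0$ such that any stable lattice of rank $e$ has covering radius at most $C_0\sqrt e$.}

\begin{lemma}\label{cover}
Let $\Lambda$ be a lattice of rank $e$ such that $\det N\ge M^{\rk N}$ for all sublattices $N$. Then the dual lattice $\Lambda^*$ has covering radius at most $C_0\sqrt e/M$.
\end{lemma}

\begin{proof}
The quotients of the canonical filtration of $\Lambda$ \cite{gr} are dilates of stable lattices by increasing factors, and the first factor is at least $M$. The dual of a stable lattice is stable. Thus $\Lambda^*$ has a filtration whose quotients are dilates of stable lattices by factors at most $1/M$. Finally, the square of the covering radius is subadditive along a filtration.
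\end{proof}

\begin{proof}[Proof of Proposition \ref{kron}]
Set $M=\max(1,C_0\sqrt n/\varepsilon)$ and $B=2(\sqrt nM)^n$, and assume $p>B$. We use the variable $z=1/x$. Let $\RR\subset\Z[z^{\pm1}]^n$ be the module of relations. For a finite interval $I\subset\Z$, let $\RR_I$ be the lattice of those whose exponents in $z$ lie in $I$, with the norm $\|\cdot\|_2$.

The image of $C$ under $c\mapsto(p^gc)_{0\le g<L}$ is a subtorus of $\T^{nL}$ with annihilator $\Lambda=\RR_{[1-L,0]}$. Its inverse image in $\R^{nL}$ is $\Lambda^*+\Lambda^\perp$. By Lemma \ref{cover}, we are done unless
$$\varphi(N):=\log\det N-\rk N\log M$$
is negative for some sublattice $N$ of some $\RR_I$. We assume this, and we construct a non zero relation with $\|\xi\|_1$ bounded in terms of $n$ and $B$.

\medskip

{\it Step 1: a shift invariant module.} We have $\varphi(N+N')+\varphi(N\cap N')\le\varphi(N)+\varphi(N')$, by the usual inequality for determinants of sublattices \cite{gr}. Thus among the sublattices of $\RR_I$ which minimise $\varphi$ there is a largest one, $N_I$. If $I\subset J$, then $\varphi(N_I\cap N_J)\ge\varphi(N_I)$, so that $\varphi(N_I+N_J)\le\varphi(N_J)$ and $N_I\subset N_J$. Moreover $zN_I=N_{I+1}$. Hence the union of the $N_I$ is a non zero $\Z[z^{\pm1}]$-module. Let $V\subset\Q(z)^n$ be its span, and $j\ge1$ the dimension of $V$.

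\medskip

{\it Step 2: growth of determinants.} Set $\Lambda_t=V\cap\RR_{[0,t]}$. The $\Q$-span of $\bigcup_t\Lambda_t$ is a free $\Q[z]$-module of rank $j$, and an element with zero constant term is divisible by $z$ in this module. Choose a basis $\eta_1,\dots,\eta_j$ in $\bigcup_t\Lambda_t$ whose vectors of highest coefficients are independent. Then $\Lambda_t\otimes\Q$ is spanned by the $z^a\eta_i$, $a\ge0$, of degree at most $t$, and the constant terms $\eta_i(0)$ are independent.

There are $e\ge0$ and a non zero $f\in\Z[z^{\pm1}]$ such that all the $f\eta_i$ lie in $N_{[0,e]}$. Thus $N_{[0,t]}\subset\Lambda_t$ contains $z^af\eta_i$ for $0\le a\le t-e$, and its corank in $\Lambda_t$ is at most $je$. Adjoining at most $je$ vectors $z^a\eta_i$, whose norms do not depend on $t$, we get a sublattice of finite index in $\Lambda_t$. Since $\varphi(N_{[0,t]})\le0$, it follows that $\det\Lambda_t=O(M^{jt})$ as $t\to\infty$. We can therefore fix $t>\max\deg\eta_i$ such that
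$$\det\Lambda_t\le2M^j\det\Lambda_{t-1}.$$

\medskip

{\it Step 3: the height of $V$.} The kernel of the constant term map on $\Lambda_t$ is $z\Lambda_{t-1}$. The projection of $\Lambda_t$ orthogonally to this kernel is a lattice of rank $j$ and determinant at most $2M^j$. By Minkowski's second theorem it contains independent vectors $u_1,\dots,u_j$ with $\prod\|u_i\|_2\le B$. Each $u_i\in\R[z]^n$ is a real combination of elements of $\Lambda_t$, and has the same constant term as some $\xi_i\in\Lambda_t$. These constant terms are independent.

Let $P=(P_J)$ be the Pl\"ucker vector of $V$, with entries coprime in $\Z[z]$. We have
$$u_1\wedge\dots\wedge u_j=wP,\qquad\xi_1\wedge\dots\wedge\xi_j=w'P,$$
with $w\in\R[z]$ and $w'\in\Z[z]$. Evaluating at $0$, we see that $w(0)=w'(0)$ is a non zero integer. Hadamard's inequality and the concavity of the logarithm give
$$\int\log|w|+\frac12\int\log\sum_J|P_J|^2\le\sum_i\log\|u_i\|_2\le\log B.$$
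By Jensen's formula both terms on the left are non negative, so each is at most $\log B$. The same formula shows that a zero of $w$ at $1/p$ would force $\int\log|w|\ge\log p$. Hence $w(1/p)\ne0$.

\medskip

{\it Step 4: a short relation.} The entries of $P$ have no common zero, so the values of the $u_i$ at $z=1/p$ are independent. They are orthogonal to $C$. Any $\xi\in V\cap\Z[z^{\pm1}]^n$ satisfies $\xi\wedge u_1\wedge\dots\wedge u_j=0$; evaluating at $z=1/p$, we find that $\xi$ is a relation.

Choose $J$ with $P_J\ne0$. By Cramer's rule, $V$ contains a vector with one coordinate equal to $1$, and the others equal to $0$ or of the form $\pm P_{J'}/P_J$. Lemma \ref{height} applies to each of these quotients. Multiplying by the product of the denominators it provides, we get a non zero relation with $\|\xi\|_1\le nK_2^n$. Thus $K=\max(B,nK_2^n)$ has the required property.
\end{proof}

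\section{Exponential sums of large valuation}

We first show that the bound of Lemma \ref{lower} is sharp in the limit.

\begin{proposition}\label{limit}
Let $p_\nu$ be a sequence of primes tending to infinity, and $C_\nu$ a sequence of rational subspaces of $\R^n$. There is a pattern $\Xi$ such that, along a subsequence, $C_\nu$ follows $\Xi$ in base $p_\nu$ and $\varpi_{p_\nu}(C_\nu)$ tends to $\kappa(\Xi)$.
\end{proposition}

\begin{proof}
We drop the index $\nu$ from $p$ and $k$.

\medskip

{\it Step 1: choice of the pattern.} Among the patterns followed by infinitely many $C_\nu$, take one with the largest number $j$ of rows (possibly $j=0$), and keep only these $\nu$. Adding a variable, we may assume that all the maps $k:\Gamma\to\Z$ are onto. If some $\gamma\ne0$ is killed by infinitely many of them, we may take $\gamma$ primitive, pass to this subsequence, and replace $\Gamma$ by $\Gamma/\Z\gamma$. After finitely many such steps, each $\gamma\neq0$ satisfies $k(\gamma)\ne0$ for large $\nu$. Since $p\to\infty$, each non zero $f\in\Z[\Gamma]$ then satisfies $f(p^k)\ne0$ for large $\nu$.

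Write $\kappa=\kappa(\Xi)$. By Lemma \ref{lower}, it is enough to show that $\limsup\varpi_p(C_\nu)\le\kappa$. If $j=n$, then $\kappa=n$ and this is clear. We assume $n'=n-j\ge1$.

\medskip

{\it Step 2: removing the known relations.} Let $G=\sum_\beta G_\beta x^\beta$ be an $n\times n'$ matrix over $\Z[\Gamma]$ whose columns are a basis of $\ker\Xi$ over the fraction field. Choose a matrix $G'$ over $\Z[\Gamma]$ with $G'G=\Delta\cdot\mathrm{Id}$ and $\Delta\ne0$. For large $\nu$ we have $\Delta(p^k)\ne0$, so $G(p^k)$ is injective with image $\ker\Xi(p^k)$. Thus $C_\nu=G(p^k)C'_\nu$ for a rational subspace $C'_\nu\subset\R^{n'}$.

We claim that for any $K$, only finitely many $C'_\nu$ have a non zero relation with $\|\xi\|_1\le K$. Otherwise, along a subsequence, these relations can be written $\xi=\sum_{a=1}^{K'}e_ax^{l_a}$, where $K'$ and the rows $e_a\in\Z^{n'}$ are fixed and only the $l_a$ vary. Take new variables $x'_a$, and add to $\Xi$ the row $(\sum e_ax'_a)G'$. Under the substitution $x'_a\mapsto p^{l_a}$, this row becomes $\xi(p)G'(p^k)$, which annihilates $C_\nu$. Its product with $G(p^k)$ is $\Delta(p^k)\xi(p)$, which is not zero for large $\nu$. So it is independent of the rows of $\Xi(p^k)$, and this contradicts the choice of $j$.

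\medskip

{\it Step 3: a good finite configuration.} The map $\xi\mapsto\xi G$ has kernel $N(\Xi)$. By duality, every $t\in T(\Xi)$ has the form
\begin{equation}\label{param}
t_\gamma=\sum_\beta G_\beta\,y_{\gamma+\beta},\qquad y\in(\T^{n'})^\Gamma.
\end{equation}
Fix $\varepsilon>0$. Choose cubes $F\subset F^+$ in $\Gamma=\Z^s$ such that $F^+$ contains $F+\beta$ whenever $G_\beta\ne0$, and such that $|F|\ge(1-\varepsilon)|F^+|$ and $|F|\ge1/\varepsilon$. Choose $y$ with $\sum_{\gamma\in F}h(t_\gamma)\le\kappa|F|+1$. By semicontinuity there is $\eta>0$ such that this sum stays at most $\kappa|F|+2$ when each $y_\gamma$, $\gamma\in F^+$, is moved by at most $\eta$. None of these choices depends on $\nu$.

\medskip

{\it Step 4: packing an interval.} We claim that for $\nu$ large, and $L$ large in terms of $\nu$, there are integers $g_1,\dots,g_J$ with $J|F^+|\ge(1-2\varepsilon)L$ such that the numbers $g_i+k(\gamma)$, for $1\le i\le J$ and $\gamma\in F^+$, are distinct and lie in $[0,L)$.

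Tile $\R^s$ by real cubes, of diameter $a$ say, whose sets of integer points are translates of $F^+$. Fix $\rho>2a$ with $(1-2a/\rho)^s\ge1-\varepsilon$. For $\nu$ and $L$ as above, the lattice $k^{-1}(L\Z)$ has index $L$ and no non zero vector of norm at most $2\rho$. Its Voronoi cell $\Omega$ is convex, has volume $L$, and contains the ball of radius $\rho$ about $0$. The cubes meeting $(1-2a/\rho)\Omega$ thus lie in the interior of $\Omega$, and their total volume is at least $(1-\varepsilon)L$. The values of $k$ at their integer points are distinct modulo $L$. We get translates $g_i+k(F^+)$, with $0\le g_i<L$, which are disjoint modulo $L$. The number of those not contained in $[0,L)$ is bounded independently of $L$, and we discard them. This proves the claim.

\medskip

{\it Step 5: conclusion.} Prescribe the value $y_\gamma$ at each place $g_i+k(\gamma)$, and $0$ at the other places of $[0,L)$. By Step 2 and Proposition \ref{kron}, for large $\nu$ there is $c'\in C'_\nu$ such that $(p^gc')_g$ approximates this sequence with total squared error at most $\varepsilon\eta^2L/|F|$. Apart from at most $\varepsilon L/|F|$ indices $i$, the error is at most $\eta$ at every place of $g_i+k(F^+)$.

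Set $c=G(p^k)c'\in C_\nu$, so that $p^gc=\sum_\beta G_\beta\,p^{g+k(\beta)}c'$. Comparing with (\ref{param}), we get for the remaining indices $i$
$$\sum_{\gamma\in F}h\big(p^{g_i+k(\gamma)}c\big)\le\kappa|F|+2.$$
We have $(1-3\varepsilon)L\le J|F|\le L$, so these sums account for all but $4\varepsilon L$ terms of $S_L(c)$. Hence $S_L(c)\le(\kappa+2\varepsilon+4n\varepsilon)L$. We let $L$ and then $\nu$ tend to infinity, and finally $\varepsilon$ to $0$.
\end{proof}

We can now prove the main theorem. Recall from \cite[Theorem 3.1]{bl} that $\pi_p(D)\ge\lambda$ exactly when every exponential sum with exponents in $D$, over every $\F_q$ of characteristic $p$, has $q$-adic valuation at least $\lambda$.

\begin{theorem}\label{main}
Let $n\ge1$ and $\lambda>0$. There exist a finite set $\mathcal P$ of patterns of width $n$, and numbers $\delta>0$ and $p_0$, such that the following holds for all $r$ and all $D\subset\N^r$ with $n$ elements.

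i/ For any prime $p$, if $D$ is admissible and follows a pattern of $\mathcal P$ in base $p$, then $\pi_p(D)\ge\lambda$.

ii/ If $p\ge p_0$ and $\pi_p(D)>\lambda-\delta$, then $D$ follows a pattern of $\mathcal P$ in base $p$.
\end{theorem}

\begin{proof}
There are at most countably many patterns of width $n$ with $\kappa\ge\lambda$. Write their set as an increasing union of finite sets $\mathcal P_\nu$. By Proposition \ref{real} and Lemma \ref{lower}, each $\mathcal P_\nu$ satisfies i/.

Suppose that for every $\nu$ there are a prime $p_\nu\ge\nu$ and a rational subspace $C_\nu$ with $\varpi_{p_\nu}(C_\nu)>\lambda-1/\nu$ which follows no pattern of $\mathcal P_\nu$. Proposition \ref{limit} gives a pattern with $\kappa\ge\lambda$ followed by infinitely many $C_\nu$, a contradiction. So there is a $\nu$ for which no such pair exists. Since $\varpi_p(C(D))\ge\pi_p(D)$, assertion ii/ holds with $\mathcal P=\mathcal P_\nu$, $\delta=1/\nu$ and $p_0=\nu$.
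\end{proof}

\begin{corollary}\label{gap}
For $p\ge p_0$, no admissible set with $n$ elements has its $p$-density in $(\lambda-\delta,\lambda)$.
\end{corollary}

We come to the converse of the Moreno--Moreno bound. Its second assertion is the argument of \cite{mm}, which we recall for comparison.

\begin{theorem}\label{converse}
i/ For any $n\ge1$ and $\lambda>0$ there are $w$ and $p_0$ with the following property. If $p\ge p_0$ and $D\subset\N^r$ is an admissible set of $n$ elements with $\pi_p(D)\ge\lambda$, then there is a non zero $m\in\N^r$ such that
$$\sigma_p(m\cdot d)\le w\quad\mbox{for all }d\in D.$$

ii/ For any $p$, $D$ and $w$, the existence of such an $m$ implies $\pi_p(D)\ge1/w$.
\end{theorem}

\begin{proof}
The patterns in the set $\mathcal P$ constructed above have positive density. For each of them choose a vector $\xi$ as in Lemma \ref{positive}, and let $w$ bound the numbers $\|\xi\|_1$. If $D$ follows this pattern, Lemma \ref{lower} i/ gives $m\in\Q^r$ with $\xi(p^k)=(m\cdot d_i)_i$. Multiply $m$ by a suitable power of $p$. Each $m\cdot d_i$ becomes a sum of at most $w$ powers of $p$ with non negative exponents, and these sums are not all empty. Since $D$ generates $\Z^r$ we have $m\in\Z^r$, and since it meets each axis we have $m\in\N^r$. This proves i/.

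If $U\in E_D(\ell)$, then $\sum u_i(m\cdot d_i)$ is a positive multiple of $p^\ell-1$, so its digit sum is at least $(p-1)\ell$. This digit sum is at most $\sum\sigma_p(u_i)\sigma_p(m\cdot d_i)\le w\,\sigma_p(U)$, and ii/ follows.
\end{proof}

\section{Artin--Schreier curves}

In this section $r=1$, the elements of $D$ are prime to $p$, and $D\ne\{1\}$. By \cite[Corollary 2.1, Theorem 4.1]{bl}, the generic first slope $s_1(D,p)$ of the curves $y^p-y=f(x)$ with exponents in $D$ is $\pi_p(D)$, and it is at most $\frac12$. Equality holds exactly when the whole family is supersingular.

Assume $\gcd D=1$ and $p$ large. Theorem \ref{converse} then says that the slopes of the family are bounded below only when its curves are covered, through $x\mapsto x^m$, by Artin--Schreier curves whose exponents have bounded digit sums.

Near the slope $\frac12$ we can remove the dependence on the number of exponents. For this purpose alone we use the classification of Katz and Tiep \cite[Theorems 11.2.3 and 11.2.4]{kt}. A supersingular family has finite geometric monodromy, and their list gives the following.

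\medskip

{\it Let $p>7$, and let $T$ be a set of three integers prime to $p$, with $\gcd T=1$ and $\pi_p(T)=\frac12$. There is an integer $m\ge1$ such that $\sigma_p(md)\le2$ for all $d\in T$.}

\begin{theorem}\label{curves}
There are absolute constants $\delta>0$ and $p_0$ such that for $p\ge p_0$ and any $D$ as above with $\gcd D=1$, either all the curves $y^p-y=f(x)$ with exponents in $D$ are supersingular, or $s_1(D,p)\le\frac12-\delta$.
\end{theorem}

\begin{proof}
Take $\delta$ and $p_0>7$ for which Theorem \ref{main} holds with $\lambda=\frac12$ and $n=2,3$. Assume $\pi_p(D)>\frac12-\delta$. If $D$ has two elements, Corollary \ref{gap} gives $\pi_p(D)=\frac12$.

Otherwise fix distinct $d_1,d_2\in D$, and let $T=\{d_1,d_2,d\}$ for a third element $d$. We have $\pi_p(T)\ge\pi_p(D)$, so $T$ follows a pattern of $\mathcal P$. The same is true of the admissible set $T/\gcd T$, which therefore has density $\frac12$. Thus there is a rational $m>0$ such that $mT$ consists of integers with digit sum at most $2$. Dividing $m$ by a power of $p$, we may assume that they belong to $\{1\}\cup\{1+p^a,\ a\ge0\}$.

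A product of two numbers of this set is computed without carry, and it determines the two factors up to order. Let $m'$ be attached to another choice of $d$. From $(md_1)(m'd_2)=(m'd_1)(md_2)$ and $md_1\ne md_2$, we get $m=m'$. Hence all the elements of $mD$ are integers with digit sum at most $2$, and $m$ is an integer since $\gcd D=1$. Theorem \ref{converse} ii/ gives $\pi_p(D)=\frac12$.
\end{proof}

\begin{example}
The condition on the gcd cannot be dropped from Corollary \ref{gap} or Theorem \ref{curves}. Let $d>3$ be a prime congruent to $3$ modulo $4$, and let $p$ be any of the infinitely many primes which generate the squares modulo $d$. By \cite[Proposition 2.3]{bl} and Dirichlet's class number formula,
$$\pi_p(\{d\})=\frac12-\frac{h_d}{d-1},$$
where $h_d$ is the class number of $\Q(\sqrt{-d})$. These numbers tend to $\frac12$ from below.
\end{example}

\begin{thebibliography}{99}

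\bibitem{as} A. Adolphson, S. Sperber, \emph{$p$-adic estimates for exponential sums and the theorem of Chevalley--Warning}, Ann. Sci. \'Ecole Norm. Sup. {\bf 20} (1987).

\bibitem{bl} R. Blache, \emph{$p$-density, exponential sums and Artin--Schreier curves}, arXiv:0812.3382.

\bibitem{bl2} R. Blache, \emph{Valuations of exponential sums and Artin--Schreier curves}, arXiv:1502.00969.

\bibitem{bo} A. Borisov, \emph{Minimal discrepancies of toric singularities}, Manuscripta Math. {\bf 92} (1997).

\bibitem{vv} G. van der Geer, M. van der Vlugt, \emph{Reed--Muller codes and supersingular curves I}, Compositio Math. {\bf 84} (1992).

\bibitem{gr} D. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. {\bf 59} (1984).

\bibitem{gs} U. Grenander, G. Szeg\H o, \emph{Toeplitz forms and their applications}, University of California Press, 1958.

\bibitem{kt} N. M. Katz, P. H. Tiep, \emph{Exponential sums, hypergeometric sheaves, and monodromy groups}, Annals of Mathematics Studies, Princeton University Press, 2025.

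\bibitem{kl} B. Klartag, J. Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. {\bf 35} (2025); arXiv:2412.15044.

\bibitem{la} J. Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional torus}, in Applied geometry and discrete mathematics, Amer. Math. Soc., 1991.

\bibitem{mz} R. Moore, H. J. Zhu, \emph{Construction of curves with a controlled first slope using $p$-symmetric numbers}, arXiv:2411.01832.

\bibitem{mm} O. Moreno, C. J. Moreno, \emph{Improvements of the Chevalley--Warning and the Ax--Katz theorems}, Amer. J. Math. {\bf 117} (1995).

\bibitem{msck} O. Moreno, K. W. Shum, F. N. Castro, P. V. Kumar, \emph{Tight bounds for Chevalley--Warning--Ax--Katz type estimates, with improved applications}, Proc. London Math. Soc. {\bf 88} (2004).

\bibitem{rs} O. Regev, N. Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. {\bf 199} (2024); arXiv:1611.05979.

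\bibitem{sa} R. Salem, \emph{A remarkable class of algebraic integers. Proof of a conjecture of Vijayaraghavan}, Duke Math. J. {\bf 11} (1944).

\bibitem{sz} J. Scholten, H. J. Zhu, \emph{Hyperelliptic curves in characteristic 2}, Int. Math. Res. Not. (2002).

\end{thebibliography}

\end{document}
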